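\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title[Inverse limits of a single tree]{On fixed points and coincidences in inverse limits of a single tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a coincidence-free commuting system of maps in which all spaces are equal to one tree $T$, with three branching points and six endpoints. This answers a question of Hern\'andez-Guti\'errez and Hoehn. As a consequence, there is a $T$-like continuum which admits a homeomorphism without fixed points.
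\end{abstract}

\maketitle

\section{Introduction}

A basic problem of continuum theory is to decide which properties of simple spaces pass to the continua that they approximate. Trees have the fixed point property, so it is natural to ask the same of their inverse limits, the \emph{tree-like} continua. The closest relatives of a given tree $T$ are the \emph{$T$-like} continua, that is, inverse limits of copies of $T$ with surjective bonding maps. For them the approximating spaces do not change, and all the complexity is carried by the maps.

Hamilton proved in 1951 that arc-like continua have the fixed point property~\cite{Hamilton}. The corresponding question for tree-like continua (see~\cite{Bing}) was answered in the negative by Bellamy~\cite{Bellamy}, and further examples were given in~\cite{OR1,OR2,Minc,FW}. Positive results are known under restrictions on the bonding maps, e.g.\ see~\cite{EF,Marsh}. We refer to~\cite{Hagopian} for a survey. To our knowledge, it has remained open whether $T$-like continua have the fixed point property for every tree $T$.

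Oversteegen and Rogers~\cite{OR2} obtained their examples from a sequence of trees $T_n$ and continuous maps $f_n,g_n\colon T_{n+1}\to T_n$ such that
\begin{equation}\label{eq:system}
f_n\circ g_{n+1}=g_n\circ f_{n+1}\qquad\text{and}\qquad f_n(x)\neq g_n(x)\ \text{ for all }x\in T_{n+1}.
\end{equation}
We call such a sequence a \emph{coincidence-free commuting system}. Their system was recently used by Temur~\cite{Temur} to disprove Horn's conjecture on commuting maps of compact convex sets. Hern\'andez-Guti\'errez and Hoehn~\cite{HH} found a system whose maps have uniformly bounded valence. In their example the number of branching points of $T_n$ grows exponentially, and they asked whether this number can be bounded, or even whether all $T_n$ can be the same tree~\cite[Question~1]{HH}.

We show that a single tree is enough. Throughout the paper,
\[
T=\big([0,2]\times\{0\}\big)\cup\big(\{0,1,2\}\times[-1,1]\big)\subset\mathbb{R}^2 .
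\]
Our main result is the following.

\begin{theorem}\label{thm:main}
There is a coincidence-free commuting system in which $T_n=T$ for every $n\geq 0$ and all the maps $f_n,g_n$ are surjective.
\end{theorem}

This also settles the fixed point problem for inverse limits of a single tree.

\begin{theorem}\label{thm:fpp}
There is a $T$-like continuum which admits a homeomorphism without fixed points.
\end{theorem}

The outline of the construction is due to the earlier authors. As in~\cite{Bellamy,OR2,HH}, we start from a map of a Knaster-type continuum which fixes only an endpoint. We replace that endpoint by a fork whose legs are permuted, and we direct each nearby arc into one of the legs by an arithmetic rule. The difficulty is that a finite stage of the construction does not always contain the information needed to apply the rule. Wherever the choice is pending, all legs have to remain available, and this normally costs a new branching point.

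Our way of avoiding this cost can be described in the setting of Jeli\'c and Oprocha~\cite{JO}, who follow whole subtrees under the induced map on the hyperspace of continua. They proved that a subtree is either wandering or asymptotically periodic (cf.~\cite{Matviichuk}), and that a typical subtree is a point of equicontinuity. In our construction, the subtree traced by an arc in the fork postpones its choice of a leg for an arbitrarily long time by staying near an exceptional point of the hyperspace. The whole fork is such a point. It is a fixed subtree whose small perturbations are attracted to an orbit of period two, in either phase. We let each arc visit \emph{both} legs, one after the other, and stop just short of the tip of the wrong one. The wrong visit is later removed by the dynamics. An arc which does this has a zigzag, but no branching point. The results of~\cite{JO} rule out a chaotic mechanism for the choice of a leg, while the proofs below are self-contained.

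The valences of our maps are not claimed to be bounded. Moreover, the construction needs more than one branching point, so it does not decide the following well-known case.

\begin{question}
Does every inverse limit of simple triods have the fixed point property?
\end{question}

Section~\ref{sec:preliminaries} fixes the notation and describes the unstable subtree mentioned above. In Section~\ref{sec:path} we build an infinite path with zigzags, together with its selfmap. In Section~\ref{sec:proof} we fold this path onto copies of $T$ and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:fpp} is deduced in Section~\ref{sec:homeo}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Graphs and simplicial maps}
All graphs are combinatorial, without loops or multiple edges, and we identify a finite graph with its geometric realization. A map between vertex sets is \emph{simplicial} if it sends adjacent vertices to adjacent or equal vertices. Such a map is extended affinely over the edges. We view $\Z$ as a two-sided infinite path. Except in Example~\ref{ex:fork} and Remark~\ref{rem:trace}, intervals are intervals of integers, and the \emph{interior} of an interval is obtained by removing its two ends.

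\subsection{Hyperspaces}
For a tree $Y$, let $C(Y)$ be the space of its subcontinua with the Hausdorff metric. A continuous map $\varphi\colon Y\to Y$ induces the map $\tilde\varphi\colon C(Y)\to C(Y)$ given by $\tilde\varphi(A)=\varphi(A)$. By~\cite[Theorems~1.1 and~1.2]{JO}, every $A\in C(Y)$ either has pairwise disjoint iterates or converges to a periodic orbit of $\tilde\varphi$, and the equicontinuity points of $\tilde\varphi$ form a dense $G_\delta$ set. Our construction is illustrated by the following point outside that set.

\begin{example}\label{ex:fork}
Let $Y$ be the triod made of two legs $[0,1]\times\{e\}$, $e=\pm1$, and a stem $[1,3]$, where the points $(1,1)$, $(1,-1)$ and $1$ are identified. Put $\varphi(t,e)=(3t,-e)$ for $t\leq 1/3$, put $\varphi(t,e)=3t$ for $t\geq 1/3$, and let $\varphi$ send the stem to the point $3$. Denote
\[
Y(\alpha,\beta)=\big([\alpha,1]\times\{1\}\big)\cup\big([\beta,1]\times\{-1\}\big)\cup[1,3].
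\]
Then $\tilde\varphi(Y(\alpha,\beta))=Y(\min\{3\beta,1\},\min\{3\alpha,1\})$, so $Y=Y(0,0)$ is fixed. For small $\eta>0$, the subtrees $Y(0,\eta)$ and $Y(\eta,0)$ stay close to $Y$ for a long time. Afterwards they fall onto the periodic orbit $\{Y(0,1),Y(1,0)\}$, in opposite phases.
\end{example}

\subsection{Arithmetic notation}
For a nonzero integer $y$, let $\nu_2(y)$ and $\nu_3(y)$ be the exponents of $2$ and $3$ in $y$. Define signs $b(y),c(y),\sigma(y)\in\{1,-1\}$ by
\begin{gather*}
b(y)\equiv(-1)^{\nu_3(y)}\,y/3^{\nu_3(y)}\pmod 3,\\
c(y)=\begin{cases}1,& y/2^{\nu_2(y)}\equiv\pm1\pmod 8,\\ -1,& y/2^{\nu_2(y)}\equiv\pm3\pmod 8,\end{cases}
\qquad\qquad \sigma(y)=b(y)c(y).
\end{gather*}
The next lemma is immediate from these formulas.

\begin{lemma}\label{lem:signs}
Let $y\neq0$ and $h$ be integers, let $e=\pm1$ and let $z=ey+h$.
\begin{enumerate}[(i)]
\item $b(3y)=-b(y)$, $c(3y)=-c(y)$ and $\sigma(3y)=\sigma(y)$.
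\item If $3^{\nu_3(y)+1}$ divides $h$, then $\nu_3(z)=\nu_3(y)$ and $b(z)=e\,b(y)$.
\item If $2^{\nu_2(y)+3}$ divides $h$, then $\nu_2(z)=\nu_2(y)$ and $c(z)=c(y)$.
\end{enumerate}
\end{lemma}

Put $t_i=(3^i-1)/2$ for $i\geq0$, and $t_i=0$ for $i<0$. For $s\in\Z$, let $\rd{s}$ be the integer nearest to $s/3$. Then $\rd{3y\pm s}=y\pm\rd{s}$ and $\rd{t_{i+1}}=t_i$ for all integers $y,s,i$. For $i\geq0$ we also have
\begin{equation}\label{eq:round}
|s-3y|\leq t_{i+1}\iff|\rd{s}-y|\leq t_i .
\end{equation}

Finally, for $n\geq0$ we set
\begin{equation}\label{eq:parameters}
a_n=n+2,\qquad m_n=(n+2)^2,\qquad K_n=2m_n+5 .
\end{equation}
Define $J(k)=m_n+1$ when $K_n\leq k<K_{n+1}$, and $J(k)=m_0+1$ when $0\leq k<K_0$. The function $J$ is nondecreasing and $J\geq5$. It will measure how long the choice of a leg is postponed.

\section{A path with zigzags}\label{sec:path}

A \emph{center} is a nonzero multiple $y$ of $9$, and its \emph{scale} is $\nu_3(y)\geq 2$. For a center $y$ of scale $j$ put
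\[
R(y)=t_{j-1},\qquad r(y)=t_{j-J(\nu_2(y))},\qquad B(y)=[y-R(y),y+R(y)].
\]
Note that $0\leq r(y)<R(y)$. Let $Z(y)\subset B(y)$ be the interval with the \emph{inner end} $y+\sigma(y)r(y)$ and the \emph{outer end} $y+\sigma(y)R(y)$. We are going to insert a zigzag over each $Z(y)$, so we first check that these intervals are nested or disjoint.

\begin{lemma}\label{lem:nesting}
Let $z$ be a center of scale $j$ and let $y\neq z$ be a multiple of $3^j$. Then $B(z)$ contains none of the numbers $y\pm t_i$, $i\in\Z$.
\end{lemma}

\begin{proof}
If $i\geq j$, then $t_i\equiv t_j\pmod{3^j}$, so the distance from $y\pm t_i$ to $3^j\Z$ equals $t_j>R(z)$. If $i<j$, then $|y\pm t_i-z|\geq3^j-t_{j-1}>R(z)$.
\end{proof}

Distinct centers of the same scale clearly have disjoint intervals $B$. If $y,z$ are centers and $\nu_3(z)<\nu_3(y)$, then by the lemma $B(z)$ is either disjoint from $Z(y)$ or contained in its interior.

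We define two-sided infinite paths $L^m$, $m\geq2$, by induction. Each vertex will have a \emph{position} in $\Z$. The \emph{part over} an interval $I$ is the subgraph induced by the vertices with positions in $I$. The following property will hold.
\begin{enumerate}[(P)]
\item Suppose that $Z(z)$ is disjoint from $I$ or lies in the interior of $I$, for every center $z$ of scale less than $m$. Then the part of $L^m$ over $I$ is a subpath, and its ends are the only vertices over the ends of $I$.
\end{enumerate}
Start with $L^2=\Z$. Given $L^m$, take a center $y$ of scale $m$. By (P), the part of $L^m$ over $Z(y)$ is a subpath. Replace it by three copies, numbered $0,1,2$, and connect them as follows. The edge which entered the subpath at its inner end is attached to copy $0$. The outer ends of copies $0$ and $1$ are joined by a new edge, and so are the inner ends of copies $1$ and $2$. We call these two the \emph{turning edges}. The edge which left the subpath at its outer end is attached to copy $2$. Doing this for all centers of scale $m$ we obtain the path $L^{m+1}$, which again satisfies (P). Every vertex of $L^{m+1}$ receives a new \emph{label} $\lambda_m$. It is the number of the copy containing the vertex, or $0$ if the vertex was not replaced.

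A bounded interval meets only finitely many sets $B(y)$, so the construction stabilizes over it. Denote the limit graph by $L$. Its vertices are the pairs
\[
x=(s,\lambda),\qquad s\in\Z,\quad\lambda=(\lambda_j)_{j\geq2},
\]
where $\lambda_j\in\{0,1,2\}$ if $s\in Z(y)$ for a center $y$ of scale $j$, and $\lambda_j=0$ otherwise. Forgetting the labels of scales $j\geq m$ gives a simplicial map of $L$ onto $L^m$.

By Lemma~\ref{lem:nesting} with $y=0$, property (P) applies to $[-t_i,t_i]$ and to $[0,t_i]$ for all $i$ and $m$. Hence $L$ is a two-sided infinite path, along which the position tends to $\pm\infty$. Furthermore, the part of $L$ over $[0,t_i]$ is a finite path whose ends are the only vertices over $0$ and $t_i$. We denote this path by $S_i$.

\begin{lemma}\label{lem:psi}
The formula
\[
\psi\big(s,(\lambda_j)_{j\geq2}\big)=\big(\rd{s},(\lambda_{j+1})_{j\geq2}\big)
\]
defines a simplicial map $\psi\colon L\to L$.
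\end{lemma}

\begin{proof}
We show by induction that the formula defines a simplicial map $L^{m+1}\to L^m$. This is clear for $m=2$. In passing to $L^{m+2}\to L^{m+1}$, we insert zigzags over $Z(3y)$ in the domain and over $Z(y)$ in the range, where $y$ runs through the centers of scale $m$.

We have $\sigma(3y)=\sigma(y)$, $\rd{r(3y)}=r(y)$ and $\rd{R(3y)}=R(y)$. Thus rounding maps $Z(3y)$ onto $Z(y)$, inner end to inner end and outer end to outer end. So each of the three copies is mapped simplicially into the copy with the same number, and turning edges go to turning edges. By~\eqref{eq:round}, the edge leaving copy $2$ at the outer end goes to the corresponding edge.

An integer outside $Z(3y)$ which is rounded into $Z(y)$ lies in $B(3y)$, beyond the inner end of $Z(3y)$, and is rounded to the inner end of $Z(y)$. The vertices over it have $\lambda_{m+1}=0$, so they go to the inner end of copy $0$. This is the vertex to which the entering edge was attached. Hence all the remaining edges are also mapped to edges or collapsed.
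\end{proof}

For a center $y$ and a vertex $x=(s,\lambda)$ with $s\in B(y)$, we define the \emph{color} of $x$ at $y$ by
\[
\kappa_y(x)=\begin{cases}c(y),&\lambda_{\nu_3(y)}=0,\\-c(y),&\lambda_{\nu_3(y)}\in\{1,2\}.\end{cases}
\]
Adjacent vertices over the interior of $B(y)$ have the same color at $y$. By Lemma~\ref{lem:signs}, for $x$ over $B(3y)$ we have
\begin{equation}\label{eq:flip}
\kappa_y(\psi(x))=-\kappa_{3y}(x).
\end{equation}

\begin{remark}\label{rem:trace}
This is where Example~\ref{ex:fork} enters. Fix $0<\ell<R(y)$ and send each vertex $x$ with $|s-y|\leq\ell$ to the point $(|s-y|/\ell,\kappa_y(x))$ of $Y$. Together with the stem, $L$ then traces $Y(0,\eta)$ or $Y(\eta,0)$, according to the sign of $c(y)$, where $\eta=\min\{r(y)/\ell,1\}$. Along the sequence $y,3y,9y,\ldots$ this trace equals $Y$ as long as the scale is at most $J(\nu_2(y))$. Later it falls onto the orbit of period two, in the phase prescribed by $c$.
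\end{remark}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

We will fold $L$ onto a sequence of copies of $T$. The maps $g_n$ will be induced by the identity of $L$, and the maps $f_n$ by $\psi$.

\begin{definition}
A triple of positive integers $p=(m,K,a)$ is \emph{admissible} if
\[
2\leq a\leq m-2,\qquad 2^K\geq8\cdot3^m,\qquad J(K)\geq m .
\]
For such a triple put $\ell=t_a$ and $Q=3^m2^K$. Let $G$ be the group of all maps $s\mapsto es+h$ with $e=\pm1$ and $h\in4Q\Z$. The multiples of $Q$ are called \emph{forks}. A center $y$ of scale less than $m$ is \emph{resolved} if $\nu_2(y)<K$, and \emph{unresolved} otherwise. The \emph{window} of a fork $y$ is $[y-\ell,y+\ell]$, and the \emph{window} of an unresolved center $y$ is $B(y)$.
\end{definition}

Let us record some direct consequences. Each window has radius at most $t_{m-2}$ and its midpoint is divisible by $2^K$, so the windows are pairwise disjoint. A nonzero fork $y$ is a center, and its window lies in the interior of $B(y)$. If $y$ is unresolved, then $r(y)=0$, because $J(\nu_2(y))\geq m$.

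Every orbit of $G$ meets $[0,2Q]$ exactly once. The group $G$ permutes the forks, and it permutes the resolved centers and the unresolved centers of each scale. Let $\gamma(s)=es+h$ belong to $G$. By Lemma~\ref{lem:signs}, $b(\gamma y)=e\,b(y)$ for every center $y$ of scale less than $m$. If $y$ is resolved, then $\gamma$ also preserves $\nu_2(y)$ and $c(y)$, so it maps $Z(y)$ onto $Z(\gamma y)$, inner end to inner end. For unresolved centers this can fail, since $Z(\gamma y)$ may lie on the wrong side of $\gamma y$. The next lemma will allow us to ignore the side.

\begin{lemma}\label{lem:window}
Let $p$ be admissible and let $y$ be an unresolved center or a fork, with window $[y-t_i,y+t_i]$. Put $j=\nu_3(y)$ in the first case and $j=m$ in the second. Then $(s,\lambda)\mapsto(|s-y|,\lambda)$ is an isomorphism from the part of $L^j$ over either half of the window onto $S_i$.
\end{lemma}

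\begin{proof}
Note that $i<j$. By Lemma~\ref{lem:nesting}, the zigzags of $S_i$ come exactly from the centers $d$ with $0<d<t_i$, and these have scales less than $j$. By the same lemma, the zigzags of $L^j$ over the half with ends $y$ and $y+et_i$, $e=\pm1$, come exactly from the centers $y+ed$, with $d$ as above. Since $d<3^m$, we have $\nu_2(d)+3\leq K$. As $3^j2^K$ divides $y$, Lemma~\ref{lem:signs} gives $Z(y+ed)=y+eZ(d)$, with the inner ends corresponding and the scales equal.
\end{proof}

Let $y$ be an unresolved center of scale $j$ and let $x=(s,\lambda)$ lie over $B(y)$. Write $R=R(y)$ and $d=\sigma(y)(s-y)$, and put
\begin{equation}\label{eq:theta}
\vartheta_y(x)=\begin{cases}
c(y)(R-d),&\lambda_j=0,\\
-c(y)(R-d),&\lambda_j=1,\\
-c(y)(R+d),&\lambda_j=2.
\end{cases}
\end{equation}
This number measures the progress of $x$ through the window. It satisfies
\begin{equation}\label{eq:recover}
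|s-y|=\big||\vartheta_y(x)|-R\big|,\qquad\text{and}\qquad\kappa_y(x)=\sgn\vartheta_y(x)\ \text{ if }|s-y|<R .
\end{equation}

Now we can define the folding. For a vertex $x=(s,\lambda)$ of $L$ with $s>\ell$, let $\pi_p(x)$ be the following list of data, where $Gs$ denotes the orbit of $s$.
\begin{enumerate}[(a)]
\item If $s$ lies in no window, then $\pi_p(x)$ consists of $Gs$ and $(\lambda_j)_{j<m}$.
\item If $s$ lies in the window of an unresolved center $y$, then $\pi_p(x)$ consists of $Gy$, $\vartheta_y(x)$ and $(\lambda_j)_{j<m,\,j\neq\nu_3(y)}$.
\item If $s$ lies in the window of a fork $y$, then $\pi_p(x)$ consists of $Gy$, $|s-y|$ and $(\lambda_j)_{j<m}$, together with the color $\kappa_y(x)$ in the case $|s-y|<\ell$.
\end{enumerate}
Lists of different types are regarded as different. The condition $s>\ell$ ensures that $y\neq0$ in (c). Let $T_p$ be the graph whose vertices are the values of $\pi_p$, two distinct values being adjacent when they are taken at adjacent vertices of $L$.

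The forks form three orbits, those of $0$, $Q$ and $2Q$. By Lemma~\ref{lem:window}, each orbit gives exactly one vertex of type (c) with $|s-y|=\ell$. We call these three vertices the \emph{roots}.

\begin{lemma}\label{lem:shape}
Let $p$ be admissible. Then $T_p$ consists of a path joining the roots of $G0$ and $G(2Q)$ through the root of $GQ$, and of two further paths attached at each root, one for each color. In particular, $T_p$ is homeomorphic to $T$. Every vertex of $T_p$ is the image of vertices of $L$ with arbitrarily large positions.
\end{lemma}

\begin{proof}
For $q\geq0$ let $I_q=[qQ+\ell,(q+1)Q-\ell]$, and let $A_q$ be the part of $L^m$ over $I_q$. It is a path by Lemma~\ref{lem:nesting} and (P). Over $I_q$ the list $\pi_p$ uses only the position and the labels of scales less than $m$, so we may regard $\pi_p$ as defined on $A_q$. Every edge in the domain of $\pi_p$ lies over some $I_q$ or over the window of a fork.

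First we describe $\pi_p$ over the window of an unresolved center $y\in I_q$. Let $j=\nu_3(y)$ and $R=R(y)$. The part of $A_q$ over $B(y)$ splits into subpaths, one for each possible choice of the labels of scales greater than $j$. We call them \emph{passages}. Since $r(y)=0$, a passage consists of four consecutive pieces. In terms of $d=\sigma(y)(s-y)$ they are as follows.
\[
\begin{array}{c|c|c}
\lambda_j& d& c(y)\vartheta_y\\ \hline
0&\text{from }-R\text{ to }0&\text{from }2R\text{ to }R\\
0&\text{from }0\text{ to }R&\text{from }R\text{ to }0\\
1&\text{from }R\text{ to }0&\text{from }0\text{ to }-R\\
2&\text{from }0\text{ to }R&\text{from }-R\text{ to }-2R
\end{array}
\]
By Lemma~\ref{lem:window} and~\eqref{eq:recover}, each piece is identified with $S_{j-1}$ by means of $\big||\vartheta_y|-R\big|$ and the labels of scales less than $j$. Hence $\pi_p$ collapses the two turning edges of $Z(y)$ and makes no other identification on the passage. The image is a path made of four copies of $S_{j-1}$, and it depends only on $Gy$ and the labels of scales greater than $j$. Moreover, since $\sigma=bc$, we have
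\begin{equation}\label{eq:ends}
\vartheta_y=2R\,b(y)\ \text{ at the left end},\qquad\vartheta_y=-2R\,b(y)\ \text{ at the right end}
\end{equation}
of the passage, whatever the value of $c(y)$.

No two points of $I_q$ lie in the same orbit of $G$. So the collapses just described are the only identifications on $A_q$, and $\pi_p(A_q)$ is a path joining two roots.

We claim that $\pi_p(A_q)=\pi_p(A_{q'})$ whenever $\gamma(I_q)=I_{q'}$ for some $\gamma\in G$. Contract every passage of $A_q$ and of $A_{q'}$ to a point. The map $\gamma$ sends windows to windows and respects the zigzags of resolved centers. Therefore the rule $(s,\lambda)\mapsto(\gamma s,\lambda)$ induces an isomorphism of the contracted paths, which preserves $\pi_p$ on the vertices that were not contracted. It matches a passage over $B(y)$ with the passage over $B(\gamma y)$ having the same labels of higher scales. These two passages have the same image. Their corresponding ends also have the same images by~\eqref{eq:ends}, because $b(\gamma y)=b(y)$ if $\gamma$ preserves orientation and $b(\gamma y)=-b(y)$ if it reverses it. This proves the claim.

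Each $I_q$ is mapped by an element of $G$ onto $I_0$ or $I_1$. The paths $\pi_p(A_0)$ and $\pi_p(A_1)$ have only the root of $GQ$ in common, so their union is a path through the three roots.

It remains to consider the windows of forks. The color is constant along the edges over such a window. By Lemma~\ref{lem:window}, the vertices of type (c) with a given orbit $Gy$ and a given color form, together with the root, a subgraph of a copy of $S_a$. For the color $c(y)$, the whole copy is covered by the part of $L$ over the window of $y$ with $\lambda_{\nu_3(y)}=0$. Both colors occur, since $3y\equiv-y\pmod{4Q}$ and $c(3y)=-c(y)$. This gives the six remaining paths. The last assertion follows because $q$ and $y$ can be taken arbitrarily large.
\end{proof}

The next two lemmas compare the foldings for different triples. The first one concerns the map $\psi$.

\begin{lemma}\label{lem:scaling}
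Suppose that $p=(m,K,a)$ and $p^+=(m+1,K,a+1)$ are admissible. If $x$ is in the domain of $\pi_{p^+}$, then $\psi(x)$ is in the domain of $\pi_p$, and $\pi_p(\psi(x))$ depends only on $\pi_{p^+}(x)$.
\end{lemma}

\begin{proof}
The first assertion follows from~\eqref{eq:round}. Let $x=(s,\lambda)$. The orbit of $s$ under the group of $p^+$ determines $G\rd{s}$, and the labels of $\psi(x)$ are the shifted labels of $x$. By~\eqref{eq:round}, $\rd{s}$ lies in the $p$-window of $y$ if and only if $s$ lies in the $p^+$-window of $3y$. The only other $p^+$-windows belong to unresolved centers $z$ of scale $2$, and each of them is rounded to the single integer $z/3$. This proves the lemma when $\pi_p(\psi(x))$ is of type (a).

If $y$ is a fork, then $|\rd{s}-y|=\rd{|s-3y|}$. When this number is less than $t_a$, we have $|s-3y|<t_{a+1}$. So $\kappa_{3y}(x)$ is a part of $\pi_{p^+}(x)$, and it determines $\kappa_y(\psi(x))$ by~\eqref{eq:flip}.

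If $y$ is an unresolved center and $\vartheta=\vartheta_{3y}(x)$, then each line of~\eqref{eq:theta} gives
\[
\vartheta_y(\psi(x))=-\sgn(\vartheta)\Big(R(y)+\big\langle|\vartheta|-R(3y)\big\rangle\Big),
\]
where both sides vanish if $\vartheta=0$. This settles type (b).
\end{proof}

The second lemma is the reason for inserting the zigzags. In its proof, either the finer folding determines $c(y)$, or it does not and the two visits to the legs have the same depth.

\begin{lemma}\label{lem:coarsening}
Let $p=(m,K,a)$ and $p'=(m',K',a')$ be admissible triples such that
\[
m\leq m',\qquad K+2\leq K',\qquad a\leq a',\qquad J(K'-1)+a\leq m'.
\]
If $\pi_{p'}(x)=\pi_{p'}(\bar x)$, then $\pi_p(x)=\pi_p(\bar x)$.
\end{lemma}

\begin{proof}
Write $x=(s,\lambda)$ and $\bar x=(\bar s,\bar\lambda)$, and let $G'\subset G$ be the group of $p'$.

We begin with an observation. Suppose that $\bar s=\gamma s$ for some $\gamma\in G$, and that $\lambda_j=\bar\lambda_j$ for all $j<m$. If $s$ lies in no $p$-window, or is an end of the window of a $p$-fork, then $\pi_p(x)=\pi_p(\bar x)$. Otherwise $s$ lies in the $p$-window of some $z\neq0$, and $\bar s$ lies in that of $\gamma z$. In this case it is enough to know that
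\begin{equation}\label{eq:enough}
\nu_3(\gamma z)=\nu_3(z),\qquad c(\gamma z)=c(z),\qquad\lambda_{\nu_3(z)}=\bar\lambda_{\nu_3(z)} .
\end{equation}
Indeed, if $z$ is a fork, then~\eqref{eq:enough} gives $\kappa_z(x)=\kappa_{\gamma z}(\bar x)$. If $z$ is unresolved, then~\eqref{eq:enough} and the rule for $b(\gamma z)$ give $\sigma(\gamma z)(\bar s-\gamma z)=\sigma(z)(s-z)$, and hence $\vartheta_z(x)=\vartheta_{\gamma z}(\bar x)$. We now distinguish three cases.

\smallskip
\emph{Case 1: $s$ lies in no $p'$-window.} Then $\bar s=\gamma s$ for some $\gamma\in G'$, and $\lambda_j=\bar\lambda_j$ for all $j<m'$. Let $z$ be as in the observation. We have $\nu_2(z)<K'$, since otherwise $z$ would have a $p'$-window containing its $p$-window, and so containing $s$. By Lemma~\ref{lem:signs}, $\nu_2(\gamma z)=\nu_2(z)$ and $c(\gamma z)=c(z)$.

If $\nu_3(z)<m'$, then~\eqref{eq:enough} holds. If $\nu_3(z)\geq m'$, then also $\nu_3(\gamma z)\geq m'$. Here $z$ is a $p$-fork and $|s-z|<t_a$, while
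\[
\min\{r(z),r(\gamma z)\}\geq t_{m'-J(K'-1)}\geq t_a .
\]
Thus $s\notin Z(z)$ and $\bar s\notin Z(\gamma z)$. It follows that $\kappa_z(x)=c(z)=c(\gamma z)=\kappa_{\gamma z}(\bar x)$, as required.

\smallskip
\emph{Case 2: $s$ lies in the $p'$-window of $y$, and $\nu_3(y)<m$.} Then $y$ is unresolved for both triples. The list $\pi_p(x)$ is obtained from $\pi_{p'}(x)$ by replacing $G'y$ with $Gy$ and forgetting some labels, and the same is true for $\bar x$.

\smallskip
\emph{Case 3: $s$ lies in the $p'$-window of $y$, and $\nu_3(y)\geq m$.} Then $\bar s$ lies in the $p'$-window of some $\bar y\in G'y$. Put $i=\min\{\nu_3(y),m'\}\geq m$. Both $y$ and $\bar y$ are divisible by $3^i2^{K'}$, and $\lambda_j=\bar\lambda_j$ for all $j<i$. By the definition of $\pi_{p'}$ and~\eqref{eq:recover},
\[
|s-y|=|\bar s-\bar y|\leq t_{i-1}.
\]
Choose $e=\pm1$ so that the map $\gamma(u)=eu+(\bar y-ey)$ sends $s$ to $\bar s$. Since $K'\geq K+2$, we have $\gamma\in G$. Let $z$ be as in the observation.

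Suppose that $z=y$. Then $y$ is a $p$-fork and $|s-y|<t_a$. The list $\pi_{p'}(x)$ determines $\kappa_y(x)$: directly if $y$ is a $p'$-fork, and by~\eqref{eq:recover} if $y$ is unresolved for $p'$. So $\kappa_y(x)=\kappa_{\bar y}(\bar x)$, as required.

Suppose that $z\neq y$. Then $0<|z-y|\leq t_{i-1}+t_{m-2}<3^i\leq 2^{K'-3}$. Therefore $\nu_3(z)=\nu_3(z-y)<i$ and $\nu_2(z)=\nu_2(z-y)\leq K'-3$. As $3^i2^{K'}$ divides $\bar y-ey$, Lemma~\ref{lem:signs} gives~\eqref{eq:enough}.
\end{proof}

The last auxiliary result will exclude coincidences.

\begin{lemma}\label{lem:apart}
Let $p=(m,K,a)$ be admissible and let $x$ be a vertex of $L$ with position $s>t_{a+1}$. Then $\pi_p(x)$ and $\pi_p(\psi(x))$ are neither equal nor adjacent in $T_p$.
\end{lemma}

\begin{proof}
Assume that they are equal or adjacent. Put $u=\rd{s}$ and $\rho=t_{m-2}$, and let $\|\cdot\|$ denote the distance to $4Q\Z$, which is invariant under $G$. All windows have radius at most $\rho$. So if two vertices of $L$ have the same image under $\pi_p$, then the values of $\|\cdot\|$ at their positions differ by at most $2\rho$. Consequently,
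\[
\big|\|s\|-\|u\|\big|\leq4\rho+1 .
\]
Hence $s-u$ or $s+u$ is within $4\rho+1$ of $4Q\Z$. Since $|s-3u|\leq1$, one of the numbers $2u$, $4u$ is within $4\rho+2$ of $4Q\Z$. Thus there is a fork $y$ such that
\[
|u-y|\leq2\rho+1=3^{m-2}\qquad\text{and}\qquad|s-3y|\leq3^{m-1}+1 .
\]
The distance between a fork and an unresolved center is at least $2^K\geq8\cdot3^m$. So neither $\pi_p(x)$ nor $\pi_p(\psi(x))$ is of type (b).

A vertex of type (a) or (c) determines the distance from the position to the nearest fork, and for two adjacent vertices of these types the distances differ by at most $1$. Therefore
\[
3|u-y|-1\leq|s-3y|\leq|u-y|+1,
\]
which gives $|u-y|\leq1$ and $|s-3y|\leq2$. We have $\ell\geq t_2=4$, and $y\neq0$ because $u>\ell$. So both vertices are of type (c) and carry a color. By~\eqref{eq:flip} their colors are opposite. By Lemma~\ref{lem:shape} they are neither equal nor adjacent, a contradiction.
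\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With the parameters~\eqref{eq:parameters}, put $p_n=(m_n,K_n,a_n)$ and $p_n^+=(m_n+1,K_n,a_n+1)$. Both triples are admissible, because
\[
2\leq a_n\leq m_n-2,\qquad 2^{K_n}=8\cdot4^{m_n+1},\qquad J(K_n)=m_n+1 .
\]
Furthermore, $m_n+1\leq m_{n+1}$, $K_n+2\leq K_{n+1}$, $a_n+1=a_{n+1}$ and
\[
J(K_{n+1}-1)+a_n+1=m_n+n+4\leq m_{n+1}.
\]
So Lemma~\ref{lem:coarsening} applies to $p'=p_{n+1}$, both with $p=p_n$ and with $p=p_n^+$.

Write $\pi_n=\pi_{p_n}$ and $T_n=T_{p_n}$. By Lemmas~\ref{lem:scaling} and~\ref{lem:coarsening}, the formulas
\[
g_n(\pi_{n+1}(x))=\pi_n(x),\qquad f_n(\pi_{n+1}(x))=\pi_n(\psi(x))
\]
define maps from the vertices of $T_{n+1}$ to the vertices of $T_n$. Every edge of $T_{n+1}$ is the image of an edge of $L$, and $\psi$ and $\pi_n$ are simplicial. Hence $f_n$ and $g_n$ are simplicial, and they extend to continuous maps $T_{n+1}\to T_n$.

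For $x$ in the domain of $\pi_{n+2}$ we have
\[
f_n\big(g_{n+1}(\pi_{n+2}(x))\big)=\pi_n(\psi(x))=g_n\big(f_{n+1}(\pi_{n+2}(x))\big).
\]
The simplicial maps $f_n\circ g_{n+1}$ and $g_n\circ f_{n+1}$ agree on the vertices, so they are equal.

Suppose that $f_n(w)=g_n(w)$ for a point $w\in T_{n+1}$, and let $v$ be a vertex of the smallest simplex containing $w$. Then $f_n(v)$ and $g_n(v)$ are vertices of the smallest simplex containing $f_n(w)$. They are thus equal or adjacent, which contradicts Lemma~\ref{lem:apart}.

Next we check surjectivity. The domain of $\pi_{n+1}$ contains a ray of the path $L$ along which the position tends to $+\infty$. Its image under $\psi$ is connected and has positions unbounded from above, so it also contains all vertices with sufficiently large positions. By the last assertion of Lemma~\ref{lem:shape}, the images of $f_n$ and $g_n$ contain all vertices of $T_n$. Being connected, they equal $T_n$.

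Finally, by Lemma~\ref{lem:shape} we can identify each $T_n$ with $T$ by a homeomorphism. This does not affect~\eqref{eq:system}, and the proof is complete.
\end{proof}

\section{A homeomorphism without fixed points}\label{sec:homeo}

A coincidence-free commuting system induces a map without fixed points on the inverse limit with the bonding maps $g_n$, see~\cite{OR2,HH}. To obtain a homeomorphism we use both families as bonding maps. This is a variant of the passage to the inverse limit used by Fugate and Mohler~\cite{FM}.

\begin{proof}[Proof of Theorem~\ref{thm:fpp}]
Let $f_n,g_n\colon T_{n+1}\to T_n$ be provided by Theorem~\ref{thm:main}, and put
\[
X=\Big\{(x_n)_{n\geq0}\in\prod_{n\geq0}T_{2n}\colon\ x_n=g_{2n}\big(f_{2n+1}(x_{n+1})\big)\text{ for all }n\geq0\Big\}.
\]
This is an inverse limit of copies of $T$ with surjective bonding maps, so $X$ is a $T$-like continuum. Define
\[
F(x)_n=f_{2n}\big(f_{2n+1}(x_{n+1})\big),\qquad H(x)_n=g_{2n}\big(g_{2n+1}(x_{n+1})\big).
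\]
By~\eqref{eq:system}, a composition of maps of the system between two given levels depends only on the number of factors taken from each family. It follows that $F$ and $H$ are continuous selfmaps of $X$. It also follows that $F\circ H$ and $H\circ F$ are the identity, since in both cases the $n$-th coordinate is the image of $x_{n+2}$ under two maps from each family. So $F$ is a homeomorphism.

If $F(x)=x$, then the point $w=f_1(x_1)$ satisfies $f_0(w)=x_0=g_0(w)$. This is impossible by~\eqref{eq:system}, hence $F$ has no fixed point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bellamy} D.~P. Bellamy, \emph{A tree-like continuum without the fixed-point property}, Houston J. Math. \textbf{6} (1980), 1--13.

\bibitem{Bing} R.~H. Bing, \emph{The elusive fixed point property}, Amer. Math. Monthly \textbf{76} (1969), 119--132.

\bibitem{EF} C.~A. Eberhart and J.~B. Fugate, \emph{Weakly confluent maps on trees}, in: General Topology and Modern Analysis, Academic Press, New York, 1981, 209--215.

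\bibitem{FW} L. Fearnley and D.~G. Wright, \emph{A geometric realization of a Bellamy continuum}, Bull. London Math. Soc. \textbf{25} (1993), 177--183.

\bibitem{FM} J.~B. Fugate and L. Mohler, \emph{A note on fixed points in tree-like continua}, Topology Proc. \textbf{2} (1977), 457--460.

\bibitem{Hagopian} C.~L. Hagopian, \emph{An update on the elusive fixed-point property}, in: Open Problems in Topology II (E. Pearl, ed.), Elsevier, 2007, 263--277.

\bibitem{Hamilton} O.~H. Hamilton, \emph{A fixed point theorem for pseudo-arcs and certain other metric continua}, Proc. Amer. Math. Soc. \textbf{2} (1951), 173--174.

\bibitem{HH} R. Hern\'andez-Guti\'errez and L.~C. Hoehn, \emph{A fixed-point-free map of a tree-like continuum induced by bounded valence maps on trees}, Colloq. Math. \textbf{151} (2018), 305--316; arXiv:1608.08094.

\bibitem{JO} D. Jeli\'c and P. Oprocha, \emph{On limit sets and equicontinuity in the hyperspace of continua in dimension one}, preprint (2026), arXiv:2602.23264.

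\bibitem{Marsh} M.~M. Marsh, \emph{A fixed point theorem for inverse limits of fans}, Proc. Amer. Math. Soc. \textbf{91} (1984), 139--142.

\bibitem{Matviichuk} M. Matviichuk, \emph{On the dynamics of subcontinua of a tree}, J. Difference Equ. Appl. \textbf{19} (2013), 223--233.

\bibitem{Minc} P. Minc, \emph{A tree-like continuum admitting fixed point free maps with arbitrarily small trajectories}, Topology Appl. \textbf{46} (1992), 99--106.

\bibitem{OR1} L.~G. Oversteegen and J.~T. Rogers, Jr., \emph{An inverse limit description of an atriodic tree-like continuum and an induced map without a fixed point}, Houston J. Math. \textbf{6} (1980), 549--564.

\bibitem{OR2} L.~G. Oversteegen and J.~T. Rogers, Jr., \emph{Fixed-point-free maps on tree-like continua}, Topology Appl. \textbf{13} (1982), 85--95.

\bibitem{Temur} F. Temur, \emph{A counterexample to Horn's coincidence conjecture}, preprint (2026), arXiv:2609.06247.

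\end{thebibliography}

\end{document}
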